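\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\proofcase}[1]{\par\smallskip\noindent\textit{#1.}\ }

\title{A Short Proof of the One-Third Theorem for Restricted Sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}

\begin{abstract}
Let $G$ be a finite abelian group of odd order, and let $\Sigma_k(A)$ be the set of sums of $k$ distinct elements of $A\subset G$. Han and Ren proved that if $|G|>605$ and $|A|>|G|/3+1$, then $\Sigma_k(A)=G$ for $4\le k\le|A|-4$. We give a short proof of this theorem, valid for $|G|>600$. It uses only inclusion--exclusion and the pigeonhole principle, quotes no addition theorem, and treats all groups of odd order at once. One inequality for differences settles the length four, and five families of equal-sum pairs reduce every other length to that one.
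\end{abstract}

\section{Introduction}

In what follows $G$ is an additively written abelian group of odd order $N$. For $A\subset G$, let $\Sigma_k(A)$ be the set of all sums of $k$ distinct elements of $A$, with $\Sigma_0(A)=\{0\}$. Covering questions for such sums originate with Erd\H{o}s and Heilbronn \cite{EH}. The version considered here fixes the number of summands:
\[
\text{Which size of }A\text{ forces }\Sigma_k(A)=G?
\]

In groups of even order the relevant density is $1/2$, by work of Roth and Lempel \cite{RL}. Girard, Griffiths and Hamidoune \cite[Problem~6.1]{GGH} asked for the corresponding densities in odd order. For $k=3$ the answer is $2/5$, by a theorem of Lev \cite{Lev}. For longer sums, Goswami and Mistri \cite{GM} found sufficient densities that tend to $1/3$ with $k$, and Chen and Huang \cite{CH} obtained densities near $2/5$ or $5/13$ for a range of lengths. Han and Ren \cite[Theorem~1.1]{HR} then proved the following sharp result for $N>605$.

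\begin{theorem}\label{thm:main}
Let $G$ be an abelian group of odd order $N>600$. Every $A\subset G$ with $|A|>N/3+1$ satisfies
\[
\Sigma_k(A)=G\qquad(4\le k\le|A|-4).
\]
\end{theorem}

Call a set \emph{exceptional} if it consists of a coset of an index-three subgroup and one further element. Such a set has size $N/3+1$, and its $k$-term restricted sums meet at most two cosets of the subgroup. So the bound on $|A|$ cannot be lowered.

The proof in \cite[Sections~2--4]{HR} treats $k=4$, $k=5$ and $k\ge6$ separately. It also splits according to whether the least prime divisor of $N$ is $3$, $5$ or larger, and then according to the sizes of the fibres of $A$ over a quotient. It draws on the theorems of Kneser, Cauchy--Davenport and Dias da Silva--Hamidoune, on Grynkiewicz's theorem on popular sums, and on restricted-sum estimates of Lev, Hamidoune--Llad\'o--Serra, Diderrich and Girard--Griffiths--Hamidoune. Our purpose is to prove Theorem~\ref{thm:main} without any of these. The change from $605$ to $600$ is incidental, and we do not revisit the other theorems of \cite{HR}.

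The proof has two steps. Suppose first that $|B|>N/3$ and $g\notin\Sigma_4(B)$. Then two translates of $B$ are almost disjoint from two translates of $g-B$. This gives inequality \eqref{eq:key} below: of any two disjoint pairs in $B$, one has a difference with roughly $|B|/2$ representations or more. From this we deduce that $B$ is exceptional. Next we find a sum of prescribed even length that can still be formed after any four elements of $B$ are withdrawn. Adding it to the four-term sums gives all even lengths, and setting one element aside gives the odd ones.

Several ingredients have earlier sources. Lemma~\ref{lem:subgroup} is the classical argument behind Freiman's $3/2$ theorem \cite{Freiman}. Bounding differences by means of almost disjoint translates, and moving the difference set into the popular sums, come from Lev's treatment of three summands \cite{Lev}, as presented in \cite[Proposition~3.1]{HR}. The comparison of $r(x)$ with $r(g-x)$ appears in \cite[Proposition~4.4]{HR}. Padding with one family of equal-sum pairs is used in \cite{CH}, and in \cite[Proposition~4.8]{HR} for $k\le64$. Closest in outline is the argument of Chen, Hu and Ma \cite[Lemmas~10 and~12]{CHM}, who work at density about $1/2$, reduce to three summands with one such family, and finish with Freiman's argument. What is added here is the two-pair inequality \eqref{eq:key}, which reaches density $1/3$ and isolates the exceptional sets, and the iterated padding, which reaches the middle length at that density.

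Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:four} treats four summands, and Section~\ref{sec:all} completes the proof.

\section{Preliminaries}\label{sec:prelim}

Since $N$ is odd, doubling is injective on $G$ and every subgroup has odd index. For $B\subset G$ and $x\in G$, put
\[
r_B(x)=|B\cap(x-B)|,\qquad \rho_B(x)=|B\cap(x+B)|.
\]
These count the ordered pairs $(u,v)\in B^2$ with $u+v=x$ and with $u-v=x$, respectively. Note that $\rho_B(-x)=\rho_B(x)$ and
\[
|(a+B)\cup(b+B)|=|(a-B)\cup(b-B)|=2|B|-\rho_B(a-b)\qquad(a,b\in G).
\]

\begin{lemma}\label{lem:subgroup}
Let $C\subset G$ be non-empty. If $\rho_C(x)>|C|/2$ for all $x\in C-C$, then $C-C$ is a subgroup of $G$.
\end{lemma}
\begin{proof}
For $x,y\in C-C$, the sets $C\cap(x+C)$ and $C\cap(y+C)$ each contain more than half of $C$, so they share an element $c$. Then $x-y=(c-y)-(c-x)\in C-C$.
\end{proof}

\section{Four summands}\label{sec:four}

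\begin{proposition}\label{prop:four}
Let $B\subset G$ have size $n>N/3$, with $n\ge120$. If $\Sigma_4(B)\ne G$, then $B$ is exceptional.
\end{proposition}
\begin{proof}
Fix $g\notin\Sigma_4(B)$, and write $r=r_B$ and $\rho=\rho_B$. Let $a,c\in B$ be distinct. If $u,v\in B$ and $a+c+u+v=g$, then $u\in\{a,c\}$, or $v\in\{a,c\}$, or $u=v$. Each of these five possibilities determines $(u,v)$. Hence
\begin{equation}\label{eq:five}
|(a+B)\cap(g-c-B)|=r(g-a-c)\le5\qquad(a,c\in B,\ a\ne c).
\end{equation}
Now let $a,b,c,d\in B$ with $\{a,b\}\cap\{c,d\}=\varnothing$. The sets
\[
(a+B)\cup(b+B)\qquad\text{and}\qquad(g-c-B)\cup(g-d-B)
\]
have sizes $2n-\rho(a-b)$ and $2n-\rho(c-d)$, and by \eqref{eq:five} they share at most $20$ elements. Their sizes therefore add up to at most $N+20<3n+20$. This gives
\begin{equation}\label{eq:key}
\rho(a-b)+\rho(c-d)>n-20\qquad\bigl(a,b,c,d\in B,\ \{a,b\}\cap\{c,d\}=\varnothing\bigr).
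\end{equation}
We show that some difference has few representations, and then use that difference to determine $B$.

\proofcase{Step 1. There are $a,b\in B$ with $\rho(a-b)\le3$}
Suppose not, and let $x\in B-B$ be non-zero. A pair $\{u,u-x\}\subset B$ can meet $\{v,v-x\}$ only if $v\in\{u-x,u,u+x\}$. As $\rho(x)\ge4$, there are two disjoint pairs in $B$ with difference $x$. Thus \eqref{eq:key} gives
\[
\rho(x)>\frac n2-10\qquad(x\in B-B),
\]
the case $x=0$ being trivial.

Any $y$ with $r(y)\ge2$ is a sum of two distinct elements of $B$. By \eqref{eq:five}, therefore, $\min\{r(y),r(g-y)\}\le5$ for all $y\in G$. This has two consequences. First, $P=\{y:r(y)>5\}$ is disjoint from $g-P$, so $|P|<N/2$, as $N$ is odd. Second, if $z$ maximizes $r$, then
\[
2n^2=\sum_{y\in G}\bigl(r(y)+r(g-y)\bigr)\le N\bigl(r(z)+5\bigr)<3n\bigl(r(z)+5\bigr),
\]
so $r(z)>2n/3-5$.

Let $x\in B-B$. The sets $B-x$ and $z-B$ meet $B$ in $\rho(x)$ and $r(z)$ elements, respectively. Hence
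\[
r(z+x)=|(B-x)\cap(z-B)|\ge\rho(x)+r(z)-n>\frac n6-15\ge5.
\]
So $z+(B-B)\subset P$, and $|B-B|<N/2<3n/2$. For $a,b\in B$, both $a-B$ and $b-B$ lie in $B-B$, whence $\rho(a-b)\ge2n-|B-B|>n/2$. By Lemma~\ref{lem:subgroup}, $B-B$ is a subgroup. But its order lies strictly between $N/3$ and $N/2$, which is impossible.

\proofcase{Step 2. The set $B$ is exceptional}
Take $a,b$ as in Step~1. They are distinct, since $\rho(0)=n$. Put $C=B\setminus\{a,b\}$. By \eqref{eq:key},
\[
\rho(x)>n-23\qquad(x\in C-C).
\]
In particular $a-b\notin C-C$. At most four representations of any given difference involve $a$ or $b$, so $\rho_C(x)>n-27>|C|/2$ for $x\in C-C$. By Lemma~\ref{lem:subgroup}, $H=C-C$ is a proper subgroup. The set $C$ lies in one coset $K$ of $H$, and $\rho(x)\le4$ for $x\notin H$.

If neither $a$ nor $b$ were in $K$, then distinct $c,d\in C$ would satisfy $\rho(a-c)+\rho(b-d)\le8$. This contradicts \eqref{eq:key} for the disjoint pairs $\{a,c\}$ and $\{b,d\}$. Hence
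\[
|H|\ge|B\cap K|\ge n-1>N/5.
\]
The index of $H$ is odd and greater than one, so it equals three. Then $|H|=N/3<n$, which forces $|H|=|B\cap K|=n-1$. Thus $B$ consists of $K$ and one further element.
\end{proof}

\section{The remaining lengths}\label{sec:all}

The next lemma provides the padding. Its point is that $s$ does not depend on $Q$.

\begin{lemma}\label{lem:padding}
Let $B\subset G$ have size $n>N/3$, with $n>200$, and let $\ell$ be an integer with $0\le\ell\le n/4-2$. Then there is $s\in G$ such that $s\in\Sigma_{2\ell}(B\setminus Q)$ for every four-element set $Q\subset B$.
\end{lemma}
\begin{proof}
Put $B_0=B$. For $i=1,\ldots,5$, let $M_i$ be a largest family of two-element subsets of $B_{i-1}$ with a common sum $\beta_i$, and obtain $B_i$ from $B_{i-1}$ by deleting these pairs. Different pairs with the same sum are disjoint, so all the pairs in $M_1,\ldots,M_5$ are disjoint.

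By the pigeonhole principle, $2|M_i|\ge|B_{i-1}|(|B_{i-1}|-1)/N$. Write $|B_i|=u_in$. Since $N<3n$ and $1/n<0.005$, we obtain
\[
u_i\le f(u_{i-1}),\qquad\text{where}\quad f(u)=u-\frac{u(u-0.005)}3.
\]
The function $f$ is increasing on $[0,1]$, and
\[
f(1)<0.67,\quad f(0.67)<0.53,\quad f(0.53)<0.44,\quad f(0.44)<0.38,\quad f(0.38)=0.3325.
\]
Hence $u_5<1/3$. The total number $T$ of pairs therefore satisfies $2T>2n/3$, that is, $T\ge(n+1)/3$. It follows that
\[
T-20-\ell\ge\frac{n+1}3-20-\Bigl(\frac n4-2\Bigr)=\frac{n-212}{12}>-1,
\]
so $\ell\le T-20$ by integrality.

We can thus write $\ell=\ell_1+\cdots+\ell_5$ with integers $0\le\ell_i\le\max\{|M_i|-4,0\}$. Put $s=\ell_1\beta_1+\cdots+\ell_5\beta_5$. A four-element set $Q$ meets at most four pairs of $M_i$, so at least $\ell_i$ pairs of $M_i$ avoid $Q$. Taking $\ell_i$ such pairs for each $i$ gives $2\ell$ distinct elements of $B\setminus Q$ with sum $s$.
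\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing to complements in $A$ shows that $|\Sigma_k(A)|=|\Sigma_{|A|-k}(A)|$. We may therefore assume $4\le k\le|A|/2$.

We first claim that if $B\subset G$ is not exceptional and $n=|B|>N/3$, then
\begin{equation}\label{eq:even}
\Sigma_j(B)=G\qquad(j\text{ even},\ 4\le j\le n/2).
\end{equation}
Indeed, $n>200$ and $j=2\ell+4$ with $0\le\ell\le n/4-2$. Take $s$ from Lemma~\ref{lem:padding}, and let $g\in G$. By Proposition~\ref{prop:four}, some four-element set $Q\subset B$ has sum $g-s$. Together with $2\ell$ distinct elements of $B\setminus Q$ of sum $s$, it gives $g\in\Sigma_j(B)$.

If $k$ is even, apply \eqref{eq:even} to $B=A$, which is too large to be exceptional.

If $k$ is odd, choose $a\in A$ so that $B=A\setminus\{a\}$ is not exceptional. Any $a$ will do unless $|A|=N/3+2$. In that case $A$ contains at most one coset of an index-three subgroup, because two different such cosets share at most $N/9$ elements and so cover at least $5N/9>|A|$ elements. We take $a$ in this coset if there is one, and arbitrarily otherwise. Now $|B|>N/3$ and $4\le k-1\le|B|/2$, so \eqref{eq:even} gives
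\[
G=a+\Sigma_{k-1}(B)\subset\Sigma_k(A).\qedhere
\]
\end{proof}

\begingroup
\small\raggedright
\endgroup

\end{document}
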